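# The flat-space path integral for quantum spin: exact rate of convergence, a faster formula, and unbounded symbols in real time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodmann, Leschke and Warzel expressed the spin propagator as a limit of integrals over planar Brownian bridges whose diffusion constant $\nu$ tends to infinity. We compute the leading error of their formula. For every Hamiltonian and every bounded symbol, it has exact order $1/\log\nu$. We then give a formula, also over planar Brownian bridges, that has error $O(1/\nu)$ and yields the trace. Finally, we prove the real-time formula for unbounded symbols on complete Kähler manifolds. For spin, it holds for all real symbols in $L^p(S^2)$ exactly when $p\ge2$.

## 1. Setting and previous results

Fix $j\in\{0,\frac12,1,\dots\}$ and $t>0$. Put
$$N=2j+2,\qquad \langle z\rangle=(1+|z|^2)^{1/2},\qquad w(z)=\langle z\rangle^{-N}.$$
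As in [BLW], identify the spin space with the subspace $\mathcal B\subset L^2(\mathbb C)$ that has the orthonormal basis
$$e_m(z)=\Big[\tfrac{2j+1}{\pi}\tbinom{2j}{m}\Big]^{1/2}w(z)\,\bar z^{\,m},\qquad 0\le m\le 2j .$$
Let $E_0$ be the orthogonal projection onto $\mathcal B$. The coherent vectors are $k_z=E_0(\cdot,z)$. Scalar products are antilinear in the first argument.

A bounded Borel function $h:[0,t]\times\mathbb C\to\mathbb C$ is a contravariant symbol of $\mathcal H(s)=E_0h(s,\cdot)E_0$. Every spin Hamiltonian has such a symbol. Let $\mathcal U(s',s)$ be the propagator of $\partial_s+\mathcal H(s)$ on $\mathcal B$, and set
$$K^h(z,z')=(k_z,\mathcal U(t,0)k_{z'}).$$
For time-independent $h$ this is $\langle z|e^{-t\mathcal H}|z'\rangle$. Real time corresponds to the symbol $ih$.

Let $\mu^\nu_{z,z'}$ be the Wiener measure with generator $\nu\Delta$, pinned at $b(0)=z$ and $b(t)=z'$. Its mass is $(4\pi\nu t)^{-1}e^{-|z-z'|^2/4\nu t}$. With Stratonovich integrals, define
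$$K^h_\nu(z,z')=\int d\mu^\nu_{z,z'}\exp\Big\{2N\nu\int_0^t\frac{ds}{\langle b\rangle^4}+\frac N2\int_0^t\frac{\bar b\,db-b\,d\bar b}{\langle b\rangle^2}-\int_0^t h(t-s,b(s))\,ds\Big\}.\tag{1}$$
The main theorem of [BLW] states that $K_\nu^h\to K^h$ pointwise for bounded, continuous, time-independent $h$. It gives no rate. The authors note that the integral of (1) over the diagonal diverges.

The best related results I know are the following.

* Daubechies and Klauder [DK] proved the real-time formula for spin with spherical Brownian motion. They also proved it for canonical variables, with unbounded symbols subject to growth and self-adjointness conditions. Charles [Ch] treated compact Kähler manifolds.
* Bodmann extended the imaginary-time formula to unbounded symbols, on weighted Bergman spaces [B1] and on Kähler manifolds [B2]. These are limit theorems without a rate.
* Yamashita proved a real-time formula on a class of complete Kähler manifolds for smooth bounded symbols [Y1]. He posed the unbounded case, in particular the semibounded case, as a problem. He treated quadratic symbols on $\mathbb C^n$ in [Y2].
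* The regularizing operator in (1) is a Pauli operator with no spectral gap. Its zero-energy resonances are known to produce logarithms in the resolvent [Ko], in weakly coupled eigenvalues [FMV], and in survival amplitudes [BK]. The perturbations in those papers decay at infinity, whereas spin symbols generally do not. For $h=0$, the leading term in Theorem 1 is the heat-kernel counterpart of the $1/(\lambda\log\lambda)$ resolvent term in [Ko].

## 2. New results

### The exact rate

The error in (1) is governed by the resonance
$$u(z)=\pi^{-1/2}w(z)\,\bar z^{\,2j+1},$$
which just fails to be square integrable. Define the absolutely convergent integrals
$$m_\nu(s)=\frac1{\pi\log\nu}\int_{1<|\zeta|<\sqrt\nu}h(s,\zeta)\frac{d^2\zeta}{|\zeta|^2},\qquad g(s)=\int h(s,\zeta)u(\zeta)\,k_\zeta\,d^2\zeta\in\mathcal B .$$
Given $z'$, let $a$ solve the scalar equation
$$\dot a(s)=-m_\nu(s)a(s)-\int\overline{u(\zeta)}\,h(s,\zeta)\,(\mathcal U(s,0)k_{z'})(\zeta)\,d^2\zeta,\qquad a(0)=\overline{u(z')}.$$
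Put
$$\Gamma_\nu(z,z')=u(z)a(t)-\int_0^t(k_z,\mathcal U(t,s)g(s))\,a(s)\,ds .$$

**Theorem 1.** For every bounded Borel $h$, possibly complex and time dependent,
$$K^h_\nu(z,z')=K^h(z,z')+\frac{\Gamma_\nu(z,z')}{\log\nu}+O\Big(\frac{\log\log\nu}{\log^2\nu}\Big)\tag{2}$$
uniformly on $\mathbb C^2$. The implied constant, and a uniform bound for $\Gamma_\nu$, depend only on $j$, $t$ and $\|h\|_\infty$. The leading term never vanishes identically:
$$\liminf_{\nu\to\infty}\ \log\nu\,\sup_{z,z'}|K_\nu^h-K^h|\ \ge\ \frac{e^{-t\sup\operatorname{Re}h}}{\pi eN}.\tag{3}$$

Thus no choice of bounded symbol improves the rate.

### A faster flat-space formula

Let $\wp$ be the Weierstrass function of any lattice $\Lambda$, so that $\wp'^2=P(\wp)$ with $P$ cubic. For $x,x'\notin\Lambda$, the planar bridge from $x$ to $x'$ almost surely avoids $\Lambda$. With $Z=\wp(b)$, put
$$\kappa_\nu(x,x')=\int d\mu^\nu_{x,x'}\exp\Big\{2N\nu\int_0^t\frac{|\wp'(b)|^2ds}{\langle Z\rangle^4}+\frac N2\int_0^t\frac{\bar Z\,dZ-Z\,d\bar Z}{\langle Z\rangle^2}-\int_0^t h(t-s,Z(s))\,ds\Big\}.$$
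For $P(z)P(z')\ne0$, choose $x$ with $\wp(x)=z$ and set
$$\widehat K^h_\nu(z,z')=\sum_{x':\ \wp(x')=z'}\frac{\kappa_\nu(x,x')}{\overline{\wp'(x)}\,\wp'(x')}.$$
The path integrand is bounded, so the terms of this sum have Gaussian decay. Replacing $\wp$ by the identity map would give (1).

**Theorem 2.** For every bounded Borel $h$ and every $\nu\ge1$,
$$|\widehat K_\nu^h(z,z')-K^h(z,z')|\le\frac{C}{\nu\,|P(z)P(z')|^{1/2}},\qquad \Big|\int\widehat K^h_\nu(z,z)\,d^2z-\operatorname{Tr}\mathcal U(t,0)\Big|\le\frac C\nu .$$
The constant depends only on $j$, $t$, $\Lambda$ and $\|h\|_\infty$.

That a spectral gap gives the rate $1/\nu$ is routine. The new point is that planar Brownian motion can produce a gap while retaining exactly the spin space, its coherent vectors and its symbols.

### Unbounded symbols in real time

Let $X$ be a complete Kähler manifold with a Hermitian holomorphic line bundle. On sections, let
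$$R=2\bar\partial^*\bar\partial=\nabla^*\nabla+v,$$
and assume that the curvature term $v$ is bounded below. In this setting $\mathcal B=\ker R$ is the Bergman space, $E_0$ is its projection, and $k_z=E_0(\cdot,z)$. We fix unit vectors in the fibres over $z$ and $z'$.

Let $\mathbb W^\tau_{z,z'}$ be the pinned Wiener measure with generator $\Delta$ and duration $\tau$. Let $\Theta(b)$ be stochastic parallel transport from the end of $b$ to its start. Set
$$K_\nu^f(z,z')=\int d\mathbb W^{\nu t}_{z,z'}\ \Theta(b)\exp\Big\{-\int_0^{\nu t}(v+f/\nu)(b(s))\,ds\Big\}.\tag{4}$$
For bounded $f$, the covariant Feynman–Kac formula says that (4) is the kernel of $e^{-t(\nu R+f)}$; see [B2, G, M]. Complex $f$ follows from real $f$ by analyticity. After rescaling time, (1) is the case $X=\mathbb C$ with the conjugate complex structure.

Call a Borel function $h:X\to\mathbb R$ *path-integrable* if $\int_0^\tau|h(b(s))|\,ds<\infty$ almost surely under every $\mathbb W^\tau_{z,z'}$. This is the condition under which $K_\nu^{ih}$ is defined. Every locally bounded $h$ satisfies it.

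**Theorem 3.** Let $h$ be real and path-integrable. Assume one of the following.

* **(a)** $h$ is bounded below, and $\mathcal Q=\{\psi\in\mathcal B:\int|h||\psi|^2<\infty\}$ is dense in $\mathcal B$. Let $T$ be the operator of the closed form $\int h|\psi|^2$ on $\mathcal Q$.
* **(b)** $E_0h$, with domain $\mathcal D=\{\psi\in\mathcal B:h\psi\in L^2\}$, is essentially self-adjoint in $\mathcal B$. Let $T$ be its closure.

Then $K_\nu^{ih}(z,z')\to(k_z,e^{-itT}k_{z'})$ for all $z,z'\in X$ and $t>0$.

Case (a) answers the semibounded question of [Y1]. For spin we can locate the exact threshold. Write $L^p(S^2)=L^p(\mathbb C,\langle z\rangle^{-4}d^2z)$.

**Theorem 4.** Consider the spin integral (1) with the symbol $ih$, where $h$ is real and time independent.

1. If $h\in L^2(S^2)$, then $K^{ih}_\nu\to K^{ih}$ pointwise. The same holds if $h\in L^1(S^2)$ is semibounded and path-integrable.
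2. There is a smooth real $h$ with
$$|h(z)|\le C|z|\,\log^{-1/2}(2+|z|)$$
that is a symbol of the zero Hamiltonian, and for which $K_\nu^{ih}(z,z')$ has no limit for any $t>0$ and $z,z'\neq0$.

This $h$ lies in $L^p(S^2)$ for every $p<2$. A bound $C|z|\log^{-\gamma}(2+|z|)$ with $\gamma>\frac12$ implies membership in $L^2(S^2)$. So both the exponent $2$ and the logarithmic exponent $\frac12$ are sharp.

## 3. Reduction to $2j+2$ levels

### Preliminaries

Write $\partial=\partial/\partial z$. For a smooth weight $W=e^\varphi>0$ with $\Delta\varphi$ bounded, let $D_W=2iW\partial W^{-1}$ and $R_W=D_W^*D_W$. Then $R_W$ is the magnetic Schrödinger operator with vector potential $(-\partial_2\varphi,\partial_1\varphi)$ and scalar potential $\Delta\varphi$. By the Feynman–Kac–Itô formula [S, BHL], the propagator of $\partial_s+\nu R_W+h$ over $[0,t]$ has the continuous kernel
$$\int d\mu^\nu_{z,z'}\exp\Big\{-\nu\int_0^t\Delta\varphi(b)\,ds-\int_0^t\big(\partial\varphi(b)\,db-\bar\partial\varphi(b)\,d\bar b\big)-\int_0^t h(t-s,b(s))\,ds\Big\}.\tag{5}$$
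The case of bounded Borel $h$ follows from $h=0$ by the Dyson series. For continuity, switch $h$ off near the two end times. The resulting kernels are continuous and approximate (5) uniformly.

Let $D=D_w$ and $R=R_w$. Then $R$ has domain $H^2(\mathbb C)$ and null space $\mathcal B$ [BLW]. Moreover $Du=0$, and $\|e^{-\tau R}\|_{2\to\infty}\le C\tau^{-1/2}$ for $\tau\le1$ by (5). The function (1) is the kernel of $U(t,0)$, where
$$U(s',s)=e^{-\nu(s'-s)R}-\int_s^{s'}e^{-\nu(s'-\tau)R}\,h(\tau)\,U(\tau,s)\,d\tau .\tag{6}$$

Take $\nu$ large and put
$$L=\log\nu,\qquad\rho=\sqrt\nu,\qquad\varepsilon=L^{3/2}/\rho,\qquad\Omega=\{|z|\le2\rho\}.$$
Let $\|\psi\|_+^2=\|\psi\|^2+\nu\|D\psi\|^2$, and let $\|\cdot\|_-$ be the dual norm.

Fix a smooth $\chi_0$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\chi(z)=\chi_0(|z|/\rho)$. Since $|u|^2=\pi^{-1}|z|^{-2}+O(|z|^{-4})$,
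$$L_\nu:=\|\chi u\|^2=L+O(1).$$
The functions $D(\chi u)=2iu\,\partial\chi$ and $R(\chi u)$ are supported in $\rho\le|z|\le2\rho$. There they are $O(\rho^{-2})$ and $O(\rho^{-3})$ respectively. Hence the unit vector $u_\nu=\chi u/\sqrt{L_\nu}$ satisfies
$$|u_\nu|\le CL^{-1/2}\langle z\rangle^{-1}1_\Omega,\qquad\sqrt\nu\,\|Du_\nu\|+\nu\|Ru_\nu\|\le CL^{-1/2}.\tag{7}$$
Also $|e_m|\le C\langle z\rangle^{-2}$, and $u_\nu\perp\mathcal B$ by angular integration. Let $\Pi$ be the orthogonal projection onto $V=\mathcal B\oplus\mathbb Cu_\nu$, and let $\Pi^\perp=1-\Pi$.

### Three lemmas

The constants in Lemmas 5 and 6 depend only on $j$.

**Lemma 5.** Every $\psi\in H^1$ can be written as $\psi=y+\xi$, with $y\in V$ and
$$\int_\Omega\langle z\rangle^{-1}|\xi|\le C\|\psi\|_+,\qquad\int\langle z\rangle^{-2}|\xi|\le C\varepsilon\|\psi\|_+,\qquad\|\xi\|_4\le C\rho^{-1/2}\|\psi\|_+ .$$

*Proof.* We use a weighted Cauchy formula of Berndtsson–Andersson type. Normalize $\|\psi\|_+=1$. The function $F=|D(\chi\psi)|$ is supported in $\Omega$, and $\|F\|\le C/\rho$. For $\phi=\chi\psi/w$, the Cauchy–Pompeiu formula reads
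$$\phi(z)=\frac1\pi\int\frac{\partial\phi(\zeta)}{\bar z-\bar\zeta}\,d^2\zeta .$$
Let $G=(1+\bar z\zeta)/\langle\zeta\rangle^2$. Then $(1-G^N)/(\bar z-\bar\zeta)$ is a polynomial in $\bar z$ of degree at most $N-1=2j+1$. Also $|G|\le\langle z\rangle/\langle\zeta\rangle$, so $w(z)|G|^N\le w(\zeta)$. Inserting $1=(1-G^N)+G^N$ gives
$$\chi\psi=y_0+cu+\xi_0,\qquad y_0\in\mathcal B,\quad c\in\mathbb C,\qquad|\xi_0(z)|\le\frac1{2\pi}\int\frac{F(\zeta)}{|z-\zeta|}\,d^2\zeta .$$
Multiply this identity by $|z|$ and let $|z|\to\infty$. This yields $|c|\le C\|F\|_1\le C$. Set
$$y=y_0+c\chi u,\qquad\xi=\xi_0+(1-\chi)\psi+c(1-\chi)u .$$

The term $c(1-\chi)u$ satisfies all three bounds by direct integration.

The term $(1-\chi)\psi$ satisfies the first two by Cauchy–Schwarz. Since $|\partial\log w|\le C/\rho$ on its support,
$$\|\nabla((1-\chi)\psi)\|=2\|\partial((1-\chi)\psi)\|\le C/\rho .$$
The third bound then follows from $\|f\|_4^2\le C\|f\|\|\nabla f\|$.

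For $\xi_0$, split the following integrals at $|z|=|\zeta|/2$ and $|z|=2|\zeta|$. For $\zeta\in\Omega$ this gives
$$\int_\Omega\frac{d^2z}{\langle z\rangle|z-\zeta|}\le C\log\frac{4\rho}{|\zeta|},\qquad\int\frac{d^2z}{\langle z\rangle^2|z-\zeta|}\le\frac{C\log(2+|\zeta|)}{\langle\zeta\rangle}.$$
The right sides have $L^2(\Omega)$ norms $O(\rho)$ and $O(L^{3/2})$. Fubini and Cauchy–Schwarz give the first two bounds. The Hardy–Littlewood–Sobolev inequality gives $\|\xi_0\|_4\le C\|F\|_{4/3}\le C\rho^{-1/2}$. ∎

**Lemma 6.** (i) If $|f|\le\alpha\langle z\rangle^{-2}+\beta\langle z\rangle^{-1}1_\Omega$, then
$$\|\Pi^\perp f\|_-\le C\big(\alpha\varepsilon+\beta+L^{-1/2}|(u_\nu,f)|\big).$$
(ii) For $\psi\in H^2$,
$$\|\Pi^\perp\psi\|_\infty\le C\big(L^{-1}\|\psi\|_++\|R\psi\|\big).$$

*Proof.* (i) With $\xi$ from Lemma 5, we have $(\psi,\Pi^\perp f)=(\xi,\Pi^\perp f)$. By (7),
$$|\Pi^\perp f|\le C(\alpha+\beta)\langle z\rangle^{-2}+C\big(\beta+L^{-1/2}|(u_\nu,f)|\big)\langle z\rangle^{-1}1_\Omega .$$
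Now apply the first two bounds of Lemma 5.

(ii) Let $\phi=\Pi^\perp\psi=\xi-\Pi\xi$. By Lemma 5 and (7), $|\Pi\xi|\le CL^{-1}\langle z\rangle^{-1}\|\psi\|_+$. Hence $\|\phi\|_4\le CL^{-1}\|\psi\|_+$.

The operators $D-2i\partial$ and $D^*-2i\bar\partial$ are bounded multiplications. The Cauchy–Pompeiu formula with a cutoff of unit size, followed by the embedding $H^1\subset L^4$, therefore gives
$$\|\phi\|_\infty\le C(\|\phi\|_4+\|D\phi\|_4)\le C(\|\phi\|_4+\|D\phi\|+\|R\phi\|).$$
By (7), $\|D\phi\|+\|R\phi\|\le C\rho^{-1}\|\psi\|_++\|R\psi\|$. ∎

**Lemma 7.** Let $h$ be bounded, with $\operatorname{Re}h\ge-M$. Let $y(s)\in V$ solve $\dot y=-\Pi hy$, and put
$$r=\nu Ry+\Pi^\perp hy,\qquad\delta(s)=U(s,0)y(0)-y(s).$$
Then $\dot\delta+(\nu R+h)\delta=-r$, $\delta(0)=0$, and
$$\sup_s\|\delta(s)\|^2+\int_0^t\|\delta\|_+^2\,ds\le C(M,t)\sup_s\|r(s)\|_-^2 .$$

*Proof.* The equation follows by substitution. It holds in the strong sense, by the spectral theorem, because $r+h\delta$ is bounded in $L^2$. Taking the scalar product with $\delta$ gives
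$$\tfrac d{ds}\|\delta\|^2+2\nu\|D\delta\|^2\le2M\|\delta\|^2+\|r\|_-^2+\|\delta\|_+^2 .$$
Gronwall's inequality finishes the proof. ∎

## 4. Proof of Theorem 1

Constants now depend only on $j$, $t$ and $\|h\|_\infty$. Write $U=U(t,0)$. The adjoint of a propagator is the propagator of the conjugated, time-reversed symbol. So every estimate below also holds for adjoints.

**Step 1: the finite system.** Let $y$ solve $\dot y=-\Pi hy$ with $y(0)=\Pi(\cdot,z')$. Write $y=y_0+L^{-1}a_\nu\chi u$ with $y_0\in\mathcal B$. Then
$$\dot y_0=-\mathcal Hy_0-L^{-1}a_\nu E_0(h\chi u),\qquad\dot a_\nu=-(u_\nu,hu_\nu)a_\nu-\frac L{L_\nu}(\chi u,hy_0).$$
The initial data are $y_0(0)=k_{z'}$ and $a_\nu(0)=\overline{u(z')}+O(L^{-1})$. The coefficients are bounded, so $y_0$ and $a_\nu$ are $O(1)$, uniformly in $z'$.

We have $(u_\nu,hu_\nu)=m_\nu+O(L^{-1})$. Dropping $\chi$ in the other two integrals costs $O(\rho^{-1})$. The first equation thus gives $y_0(s)=\mathcal U(s,0)k_{z'}+O(L^{-1})$. The second then gives $a_\nu=a+O(L^{-1})$. Substituting this into the first, we obtain
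$$y(t)(z)=K^h(z,z')+L^{-1}\Gamma_\nu(z,z')+O(L^{-2})\tag{8}$$
uniformly in $z,z'$, with $\Gamma_\nu=O(1)$.

Next we bound the residual $r$. By (7), $\nu Ry$ is $O(L^{-1})$ in both $\|\cdot\|$ and $\|\cdot\|_-$. Apply Lemma 6(i) to $f=hy$, with $\alpha=C$, $\beta=C/L$ and $|(u_\nu,f)|\le CL^{-1/2}$. This gives
$$\|r\|_-\le C/L,\qquad\|r\|\le C.\tag{9}$$

**Step 2: the block $\Pi U\Pi$.** We use the Aubin–Nitsche duality argument. Let $\tilde y\in V$ solve $\dot{\tilde y}=\Pi\bar h\tilde y$ with $\tilde y(t)=\Pi(\cdot,z)$. By Step 1, $\tilde r=\nu R\tilde y+\Pi^\perp\bar h\tilde y$ also satisfies (9). With $\delta$ as in Lemma 7,
$$\tfrac d{ds}(\tilde y,\delta)=-(\tilde r,\delta)-\nu(D\tilde y,Dy).$$
The time integral of the first term is $O(L^{-2})$, by (9) and Lemma 7. The second term is $O(L^{-2})$ by (7), since the coefficients of $\chi u$ in $y$ and $\tilde y$ are $O(L^{-1})$. Hence
$$(\Pi U\Pi)(z,z')-y(t)(z)=(\tilde y(t),\delta(t))=O(L^{-2}).\tag{10}$$

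**Step 3: smoothing.** For $0<s\le t$,
$$\|e^{-\nu sR}f\|_+\le Cs^{-1/2}\|f\|,\qquad\|\Pi^\perp e^{-\nu sR}\|_{2\to\infty}\le CL^{-1}s^{-1/2}.$$
The first bound is the spectral theorem. For $\nu s\ge1$, the second follows from Lemma 6(ii) and $\|Re^{-\nu sR}\|\le(\nu s)^{-1}\le(\nu s)^{-1/2}$. For $\nu s\le1$, it follows from $\|e^{-\nu sR}\|_{2\to\infty}\le C(\nu s)^{-1/2}$ and $\|\Pi\|_{2\to\infty}\le C$.

Since $s^{-1/2}$ is integrable, (6) transfers both bounds to the propagator. Dualizing the first one, we get
$$\|U(s',s)f\|\le C(s'-s)^{-1/2}\|f\|_-,\qquad\|\Pi^\perp U(s',s)\|_{2\to\infty}\le CL^{-1}(s'-s)^{-1/2}.\tag{11}$$

**Step 4: the other blocks.** Factor $U$ at time $t/2$. By (11) and its adjoint,
$$\|\Pi^\perp U\Pi^\perp\|_{1\to\infty}\le CL^{-2}.$$
Next,
$$(\Pi^\perp U\Pi)(\cdot,z')=\Pi^\perp\delta(t)=-\int_0^t\Pi^\perp U(t,s)\,r(s)\,ds .$$
Factor $U(t,s)$ at the midpoint and use (9) and (11). The supremum norm of this function is at most
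$$CL^{-1}\int_0^ts^{-1/2}\min\{1,L^{-1}s^{-1/2}\}\,ds\le CL^{-2}\log L .$$
Taking adjoints gives the same bound for the kernel of $\Pi U\Pi^\perp$. All these kernels are continuous, so the bounds hold everywhere. Together with (8) and (10), they prove (2).

**Step 5: the lower bound.** The function $\Gamma_\nu$ is a linear combination of products $f(z)\overline{f'(z')}$ with $f,f'\in\{e_0,\dots,e_{2j},u\}$. The coefficient of $u(z)\overline{u(z')}$ is $\exp(-\int_0^tm_\nu)$, whose modulus is at least $e^{-t\sup\operatorname{Re}h}$. On the torus $|z|=|z'|=\sqrt{N-1}$ these products are distinct Fourier modes, and
$$|u|^2=\frac{(N-1)^{N-1}}{\pi N^N}\ge\frac1{\pi eN}.$$
The supremum of $|\Gamma_\nu|$ on this torus dominates the modulus of each Fourier coefficient. This proves (3). ∎

**Remark.** For $j\ge\frac12$, $R$ is the only formally symmetric operator $-\Delta+(\text{smooth lower-order terms})$ that annihilates $\mathcal B$. Indeed, the difference of two such operators has order at most one and kills $w$ and $w\bar z$. It therefore equals $c(z)D$, and symmetry forces $c=0$. This is why Theorem 2 changes the coordinate and not merely the potentials.

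## 5. Proof of Theorem 2

**Step 1: an operator on the torus.** Let $\sigma$ be the Weierstrass sigma function. The entire functions $\sigma^2$ and $\sigma^2\wp$ have no common zero. Hence
$$W=(|\sigma^2|^2+|\sigma^2\wp|^2)^{-N/2}$$
is smooth, positive and even. Off $\Lambda$, put $\gamma=(\bar\sigma/\sigma)^N$, which is even and unimodular. Then
$$W\bar\sigma^{2N}=\gamma\cdot(w\circ\wp),\qquad\gamma^{-1}D_W\gamma=D_{w\circ\wp},\qquad\Delta\log W=-2N|\wp'|^2\langle\wp\rangle^{-4}.$$
The last function is smooth and periodic, hence bounded. By the Stratonovich chain rule, the kernel (5) for the weight $W$ and the symbol $h\circ\wp$ equals $\gamma(x)\kappa_\nu(x,x')\gamma(x')^{-1}$.

For $\lambda\in\Lambda$, the quotient $\sigma(x+\lambda)/\sigma(x)$ is entire and has no zeros. So the multipliers $\gamma(x+\lambda)/\gamma(x)$ are smooth and unimodular. They define a Hermitian line bundle on $\mathbb T=\mathbb C/\Lambda$. Since $w\circ\wp$ is periodic, $R_W$ descends to a smooth elliptic operator on this bundle.

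Division by $\gamma$ identifies the $L^2$ sections with $L^2(\mathbb T)$. Let $S\ge0$ be the resulting operator. It has discrete spectrum and commutes with $x\mapsto-x$. By the method of images, the propagator $\widehat U$ of $\partial_s+\nu S+h\circ\wp$ over $[0,t]$ has kernel $\sum_\lambda\kappa_\nu(x,x'+\lambda)$.

From now on, restrict all operators to odd functions. The kernel of $\widehat U=\widehat U(t,0)$ becomes
$$\tfrac12\sum_{\lambda\in\Lambda}\big[\kappa_\nu(x,x'+\lambda)-\kappa_\nu(x,-x'+\lambda)\big]=\tfrac12\overline{\wp'(x)}\,\wp'(x')\,\widehat K^h_\nu(\wp(x),\wp(x')).\tag{12}$$

**Step 2: the odd zero modes form the spin space.** The zero modes of $S$ are the periodic functions
$$W\bar f/\gamma=(w\circ\wp)\,\overline{f/\sigma^{2N}},\qquad f\text{ entire}.$$
Thus $f/\sigma^{2N}$ is an elliptic function whose only poles lie in $\Lambda$ and have order at most $2N$. The odd such functions are $\wp'\,q(\wp)$, where $q$ is a polynomial with $3+2\deg q\le2N$. This condition says exactly that $\deg q\le2j$.

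Since $\wp$ has degree two, the map
$$J\psi=2^{-1/2}\,\overline{\wp'}\,(\psi\circ\wp)$$
is unitary from $L^2(\mathbb C)$ onto $L^2_{\rm odd}(\mathbb T)$. It intertwines $h$ with $h\circ\wp$, and it maps $\mathcal B$ onto the odd zero modes. Let $E=JE_0J^*$ and $E^\perp=1-E$.

**Step 3: estimates.** The short-time bound from (5) and the spectral gap give, for some $c>0$,
$$\|E^\perp e^{-\tau S}\|_{2\to\infty}\le C\tau^{-1/2}e^{-c\tau}\qquad(\tau>0).$$
Duhamel's formula then yields
$$\|E^\perp\widehat U(s+t/2,s)\|_{2\to\infty}\le C/\nu,\qquad\|E^\perp\widehat U(s,0)E\|\le C/\nu .$$
The first bound also gives $\|\widehat U(s+t/2,s)\|_{2\to\infty}\le C$. The same estimates hold for the adjoint propagators. Write $\widehat U-E\widehat UE=E^\perp\widehat U+E\widehat UE^\perp$ and factor at time $t/2$. This gives
$$\|\widehat U-E\widehat UE\|_{1\to\infty}\le C/\nu .$$

By the second bound, $Y(s)=E\widehat U(s,0)E$ satisfies $\dot Y=-J\mathcal HJ^*Y+O(1/\nu)$. Hence $Y(t)=J\mathcal U(t,0)J^*+O(1/\nu)$. This also holds in the $1\to\infty$ norm, because $\|E\|_{2\to\infty}<\infty$.

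The kernel of $J\mathcal U(t,0)J^*$ is the right side of (12) with $K^h$ in place of $\widehat K_\nu^h$. Both kernels are continuous off $\Lambda$, and $|\wp'|^2=|P(\wp)|$. This proves the pointwise estimate. Integrating it over the diagonal proves the trace estimate, since $\int|P|^{-1}d^2z=|\mathbb T|/2$. ∎

## 6. Proof of Theorem 3

We work on the Kähler manifold $X$. The next lemma refines the endpoint factorization of [BLW]. It needs no uniform bound on the symbols.

**Lemma 8.** Let $h$ be path-integrable and let $\nu_n\to\infty$. Let each $h_n$ be bounded and real, with $|h_n|\le|h|$. Put $U_n(s)=e^{-s(\nu_nR+ih_n)}$. Then
$$K^{ih_n}_{\nu_n}(z,z')-(k_z,U_n(t)k_{z'})\to0 .$$

*Proof.* Fix $\tau>1$. Let $A_n^\pm=e^{-\tau(R\pm ih_n/\nu_n)}$ and $\eta^\tau_z=e^{-\tau R}(\cdot,z)$. By path-integrability and dominated convergence, the kernels of $A_n^\pm$ converge pointwise to that of $e^{-\tau R}$.

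These kernels are dominated by $e^{-\tau\inf v}p_\tau$, where $p_\tau$ is the scalar heat kernel. The kernel $p_\tau$ defines an $L^2$ contraction, and $p_\tau(\cdot,z)\in L^2$. Therefore $A_n^\pm\to e^{-\tau R}$ strongly, and $A_n^\pm(\cdot,z)\to\eta_z^\tau$ in $L^2$. In particular, $A_n^\pm k_z\to k_z$.

For large $n$, let $C_n=U_n(t-2\tau/\nu_n)$, which is a contraction. The semigroup property gives
$$K^{ih_n}_{\nu_n}(z,z')=\big(A_n^-(\cdot,z),\,C_nA_n^+(\cdot,z')\big),\qquad(k_z,U_n(t)k_{z'})=(A_n^-k_z,\,C_nA_n^+k_{z'}).$$
The upper limit of the modulus of their difference is at most
$$\|\eta_z^\tau-k_z\|\,\|\eta^\tau_{z'}\|+\|k_z\|\,\|\eta_{z'}^\tau-k_{z'}\| .$$
Now let $\tau\to\infty$. By the spectral theorem, $\eta_z^\tau=e^{-(\tau-1)R}\eta_z^1\to E_0\eta_z^1=k_z$. ∎

*Proof of Theorem 3.* In case (a), add a constant so that $h\ge0$. Fix $z$, $z'$ and a sequence $\nu_n\to\infty$. Let $h_n$ be $h$ truncated at the levels $\pm M_n$. By dominated convergence, we can choose $M_n\ge n$ so large that
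$$|K_{\nu_n}^{ih}(z,z')-K_{\nu_n}^{ih_n}(z,z')|\le1/n .$$
By Lemma 8, it suffices to prove that $U_n(t)f\to e^{-itT}f$ for $f\in\mathcal B$.

*Resolvents.* Put $G_n=(1+\nu_nR+ih_n)^{-1}$ and $G=(1+iT)^{-1}$. For $f\in\mathcal B$, let $\psi_n=G_nf$. Then
$$\|\psi_n\|^2+\nu_n\|R^{1/2}\psi_n\|^2+i\int h_n|\psi_n|^2=(\psi_n,f).\tag{13}$$
So $\|\psi_n\|\le\|f\|$ and $R^{1/2}\psi_n\to0$. Pass to any weakly convergent subsequence. Its limit $\psi$ lies in $\mathcal B$. For $\phi\in\mathcal B$,
$$(\phi,\psi_n)+i(\phi,h_n\psi_n)=(\phi,f).\tag{14}$$

In case (b), take $\phi\in\mathcal D$. Then $h_n\phi\to h\phi$ in $L^2$, so (14) gives $(\phi,\psi)+i(T\phi,\psi)=(\phi,f)$. Essential self-adjointness gives $\psi=Gf$.

In case (a), the imaginary part of (13) shows that $h_n^{1/2}\psi_n$ is bounded in $L^2$. On each set $\{h\le m\}$ it converges weakly to $h^{1/2}\psi$. Hence $\psi\in\mathcal Q$, and $h_n^{1/2}\psi_n\rightharpoonup h^{1/2}\psi$ on $X$. For $\phi\in\mathcal Q$ we have $h_n^{1/2}\phi\to h^{1/2}\phi$ in norm. So (14) gives
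$$(\phi,\psi)+i(h^{1/2}\phi,h^{1/2}\psi)=(\phi,f),$$
and again $\psi=Gf$.

Thus the whole sequence converges weakly to $Gf$. By (13),
$$\limsup\|\psi_n\|^2\le\operatorname{Re}(Gf,f)=\|Gf\|^2 .$$
Hence $G_nf\to Gf$ in norm.

*Semigroups.* We finish with the Trotter–Kato argument. Differentiating $U_n(t-s)G_ne^{-isT}Gf$ in $s$ gives
$$G_ne^{-itT}Gf-U_n(t)G_nGf=\int_0^tU_n(t-s)(G-G_n)e^{-isT}f\,ds .$$
The right side tends to $0$ by dominated convergence. Therefore $U_n(t)G^2f\to e^{-itT}G^2f$. The range of $G^2$ is dense in $\mathcal B$ and the $U_n(t)$ are contractions, so the claim follows. ∎

## 7. Proof of Theorem 4

**Part 1.** The density at time $s$ of a planar bridge of duration $\tau$ has $L^2$ norm $O((s(\tau-s))^{-1/2})$. This is integrable in $s$, and each path is bounded. Hence every $h\in L^2_{\rm loc}$ is path-integrable.

Since $|e_m|\le C\langle z\rangle^{-2}$, the assumption $h\in L^2(S^2)$ gives $\mathcal D=\mathcal B$, and $h\in L^1(S^2)$ gives $\mathcal Q=\mathcal B$. Apply Theorem 3. For symbols bounded above, use $K_\nu^{-ih}(z,z')=\overline{K_\nu^{ih}(z',z)}$.

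**Part 2.** We construct a symbol that acts as zero on $\mathcal B$ but couples $e_{2j}$ to the resonance.

*Construction.* Monomials are linearly independent on $(1,2)$. So there is a real $\vartheta\in C_c^\infty(1,2)$ with
$$\int\vartheta(x)\,x^{2m+2}\,dx=\delta_{m,2j}\qquad(0\le m\le2j).$$
For $\ell\ge1$, put
$$f_\ell(z)=c_0\,e^{-(4j+3)\ell}\,\vartheta(e^{-\ell}|z|)\,w(z)^{-2}\cos(\arg z).$$
These functions have disjoint supports in the annuli $e^\ell<|z|<2e^\ell$, and $|f_\ell|\le Ce^\ell$. They couple only adjacent angular momenta, and
$$\int f_\ell\,w^2z^m\bar z^{\,m+1}\,d^2z=\pi c_0\,\delta_{m,2j}\qquad(0\le m\le2j).$$
Choose $c_0>0$ so that $(e_{2j},f_\ell u)=(u,f_\ell e_{2j})=1$. All other matrix elements of $f_\ell$ between $e_0,\dots,e_{2j},u$ vanish.

With $q_n=2^{2^n}$, define
$$h_n=\sum_{m=1}^nq_m^{-1/2}\sum_{\ell=q_m}^{2q_m-1}f_\ell,\qquad h=\lim_{n\to\infty}h_n .$$
Then $h$ is smooth and real, and $|h|\le C|z|\log^{-1/2}(2+|z|)$. Its matrix elements on $\mathcal B$ converge absolutely and vanish.

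Fix $c\ge10$, and let $\nu=\nu_n=e^{cq_n}$, so that $L=cq_n$.

*Removing the tail.* For large $n$ we have $h=h_n$ on $|z|\le\nu^2$, since $q_{n+1}=q_n^2$. By the reflection principle, the bridge leaves this disc with probability $O(e^{-c'\nu^3})$ for some $c'>0$. The integrand in (1) has modulus at most $e^{2N\nu t}$. Hence
$$K_\nu^{ih}(z,z')-K_\nu^{ih_n}(z,z')\to0 .$$
Since $|h_n|\le|h|$, Lemma 8 reduces the problem to finding the limit of $(k_z,U_n(t)k_{z'})$.

*The finite system.* The symbol $h_n$ is supported in $|z|\le e^{2q_n}\le\nu^{1/5}$, where $\chi=1$. Therefore
$$\Pi h_n\Pi=\omega_n\big[e_{2j}(u_\nu,\cdot)+u_\nu(e_{2j},\cdot)\big],\qquad\omega_n=L_\nu^{-1/2}\sum_{m\le n}\sqrt{q_m}\ \longrightarrow\ c^{-1/2}.$$
Let $y(s)=e^{-is\Pi h_n\Pi}k_{z'}$. Its norm is constant, so $|y|\le C\langle z\rangle^{-1}$. Since $|h_n|\le C\nu^{1/5}$, it follows that
$$|h_ny|\le C\nu^{2/5}\langle z\rangle^{-2},\qquad|(u_\nu,h_ny)|\le C .$$
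By (7) and Lemma 6(i), the residual in Lemma 7 for the symbol $ih_n$ satisfies
$$\|r\|_-\le C(L^{-1/2}+\nu^{2/5}\varepsilon)\to0 .$$
Lemma 7 applies with $M=0$, so its constant does not depend on $n$. Thus $\|U_n(t)k_{z'}-y(t)\|\to0$. Solving the two-level system gives
$$\lim_{n\to\infty}K_{\nu_n}^{ih}(z,z')=(k_z,k_{z'})+\big(\cos(t/\sqrt c)-1\big)\,e_{2j}(z)\,\overline{e_{2j}(z')}.$$
For every $t>0$ and $z,z'\neq0$, the right side depends on $c\in[10,\infty)$. Hence $\lim_{\nu\to\infty}K_\nu^{ih}(z,z')$ does not exist. ∎
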